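\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{exo}[propn]{Example}
\newtheorem{rem}[propn]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title[Calabi--Yau manifolds, canonical polarisations, stable diffeomorphism]{Calabi--Yau manifolds, canonical polarisations and stable diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 32Q55, 53C25, 57R65}
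\keywords{Calabi--Yau manifold, canonically polarised manifold, K\"ahler--Einstein metric, double cover, modified surgery}

\begin{abstract}
In every even complex dimension $n\geq 4$ we construct a simply connected Calabi--Yau manifold which becomes diffeomorphic to a manifold with ample canonical bundle after connected sum with an explicit number of copies of $\bbS^n\times\bbS^n$. Both manifolds are double covers of products of surfaces. As a consequence, Ricci-flat and negative K\"ahler--Einstein metrics, each with irreducible holonomy, coexist within one stable diffeomorphism class. This settles, in these dimensions, the stable form of the question whether the two types of manifold can be homeomorphic. The unstabilised question is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A compact K\"ahler manifold $X$ is called Calabi--Yau if
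$$c_1(X)=0 \quad \mbox{in } H^2(X,\bbR),$$
and canonically polarised if its canonical bundle $K_X$ is ample. It is called Fano when $K_X^{-1}$ is ample. By the theorems of Aubin and Yau \cite{Aubin,Yau}, manifolds in the first class carry Ricci-flat K\"ahler metrics and those in the second carry K\"ahler--Einstein metrics of negative scalar curvature.

Our concern is how much of this trichotomy the underlying manifold remembers. Catanese and LeBrun \cite{CL} found, in every even complex dimension $n\geq 4$, a Fano manifold diffeomorphic to a canonically polarised one. The Calabi--Yau case is more rigid. For surfaces the identity $c_1^2=2\chi+3\sigma$ separates it from the other two. In higher dimensions it is an open question whether a Calabi--Yau manifold can be homeomorphic to a Fano or to a canonically polarised manifold; see Li \cite{Li}, and LeBrun \cite{LeB} for the Fano case in real dimension six.

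Recall that two closed manifolds of real dimension $2n$ are stably diffeomorphic if they become diffeomorphic after connected sum with suitable, possibly different, numbers of copies of $\bbS^n\times\bbS^n$. This operation preserves the Pontryagin numbers, the homotopy groups below degree $n$ and the homology outside degree $n$. We show that no invariant of this kind separates Calabi--Yau manifolds from canonically polarised ones.

\begin{thm}\label{main}
Let $n=2m$ with $m\geq 2$. There exist simply connected smooth projective varieties $X_0,\ldots,X_m$ of dimension $n$ such that
\begin{itemize}
\item[(i)] $X_0$ has trivial canonical bundle and $X_m$ has ample canonical bundle; in general $K_{X_j}$ is semiample and $X_j$ has Kodaira dimension $2j$
\item[(ii)] $X_j$ is diffeomorphic to $X_0\,\#\,k_j(\bbS^n\times\bbS^n)$, where
\begin{equation}\label{kj}
k_j=\frac{8^m}{2}\int_0^\infty e^{-t}\,(1-t+t^2)^{m-j}\left[(1+t+t^2)^{j}-(1-t+t^2)^{j}\right]\di t.
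\end{equation}
\end{itemize}
\end{thm}

Part (i) is Proposition \ref{canon} and part (ii) is proved in Section \ref{stable}. For $n=4$ we obtain a Calabi--Yau fourfold $X_0$ such that $X_0\,\#\,896\,(\bbS^4\times\bbS^4)$ is canonically polarised.

The theorem falls short of answering the question above, since $k_m>0$. It also says nothing in odd complex dimension. We check in Subsection \ref{remains} that for $n=4$ the manifold $X_2$ is not homeomorphic to any Calabi--Yau manifold, so the summands cannot be dispensed with in our examples.

\subsection{Double covers of products of surfaces}
The starting point is the observation of Catanese and LeBrun \cite{CL} that a del Pezzo surface $S$ may be $h$-cobordant to a surface $S'$ of general type, in which case the powers $S^m$ and $(S')^m$ are diffeomorphic for $m\geq 2$. The diffeomorphism can be chosen to match the anticanonical class of the former with the canonical class of the latter. Thus one smooth line bundle $L$ is ample for two complex structures, whose canonical bundles are $L^{-1}$ and $L$.

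We pass to double covers branched along divisors in $|L^2|$. This adds $L$ to the canonical bundle, which becomes trivial for the first complex structure and ample for the second. The two covers are bordant over their common base and agree with it below the middle dimension. Kreck's modified surgery \cite{Kreck} then shows that they differ only by their Euler characteristics. This last step follows the pattern of the classification of complete intersections in \cite{Kreck}.

The branch divisor has to be smooth on both sides. This dictates the choice of $S'$: we use the surfaces with $K^2=4$ of Park, Park and Shin \cite{PPS}, whose bicanonical system is free by Proposition \ref{free}.

\subsection{Relations to Einstein geometry}
The examples in \cite{CL} showed that the sign of the Einstein constant is not a diffeomorphism invariant. Further examples are due to R\u asdeaconu and \c Suvaina \cite{RS}, and infinitely many in each real dimension $4m\geq 8$ to LeBrun and Li \cite{LL}. All of them are products, and the two Einstein constants are non-zero. Theorem \ref{main} gives a stable counterpart involving Ricci-flat metrics, in which neither manifold is a product.

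\begin{thm}\label{einstein}
For every even $n\geq 4$ there is a closed simply connected manifold $M^{2n}$ and an integer $k>0$ such that
\begin{itemize}
\item[(i)] $M$ carries a Ricci-flat metric with holonomy $\mathrm{SU}(n)$
\item[(ii)] $M\,\#\,k(\bbS^n\times\bbS^n)$ carries an Einstein metric of negative scalar curvature with holonomy $\mathrm{U}(n)$.
\end{itemize}
\end{thm}

The proof is in Subsection \ref{hol}.

\section{Two surfaces of degree four}\label{surfaces}

\subsection{General observations}
Line bundles and their first Chern classes are often denoted by the same letter, and on surfaces we use additive notation. Let $S$ be the blow-up of $\bbP^2$ at five general points. Then $H:=-K_S$ is very ample and
\begin{equation}\label{numS}
H^2=4,\qquad c_1(S)\cdot H=4,\qquad c_2(S)=8.
\end{equation}
Its partner is provided by the following result. The surface was constructed in \cite{PPS}, and the ampleness of its canonical bundle was established in \cite{RS}.

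\begin{thm}[\cite{PPS,RS}]\label{exotic}
There exists a simply connected smooth projective surface $S'$ with $p_g(S')=0$, $K_{S'}^2=4$ and $K_{S'}$ ample.
\end{thm}

Fix such a surface and write $H':=K_{S'}$. Since $\chi(\cO_{S'})=1$, Noether's formula gives
\begin{equation}\label{numS'}
(H')^2=4,\qquad c_1(S')\cdot H'=-4,\qquad c_2(S')=8.
\end{equation}
Both surfaces therefore have $b_2=6$ and $b_2^+=1$. An indefinite unimodular lattice of signature $-4$ is odd, hence diagonalisable. So both intersection lattices are isometric to
$$\Lambda=\bbZ e_0\oplus\cdots\oplus\bbZ e_5,\qquad e_0^2=1,\quad e_i^2=-1 \ \mbox{ for } i\geq 1,$$
with the $e_i$ mutually orthogonal. The classes $H$ and $H'$ are characteristic, since they reduce to $w_2$ modulo $2$.

\begin{lemma}\label{lattice}
The group $\mathrm{O}(\Lambda)$ is transitive on characteristic vectors of square $4$.
\end{lemma}

\begin{proof}
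A vector $c=ae_0-\sum_{i=1}^5 b_ie_i$ is characteristic exactly when all its coordinates are odd. In the orbit of a characteristic vector of square $4$ pick $c$ with $|a|$ minimal. After sign changes and permutations we may assume that $a>0$ and $b_1\geq\cdots\geq b_5\geq 1$.

The reflection in $e_0-e_1-e_2-e_3$, a vector of square $-2$, preserves each component of the positive cone. It replaces $a$ by $2a-b_1-b_2-b_3$, which is therefore positive. Minimality forces $a\geq b_1+b_2+b_3$. Using $2b_2b_3\geq b_4^2+b_5^2$ we get
$$4=a^2-\sum_{i=1}^5 b_i^2\geq 2(b_1b_2+b_1b_3+b_2b_3)-b_4^2-b_5^2\geq 2b_1(b_2+b_3).$$
Hence $b_1=1$. Thus all $b_i$ equal $1$, and $a=3$.
\end{proof}

For $m\geq 2$ and $0\leq j\leq m$ consider the polarised manifolds
\begin{equation}\label{Zj}
Z_j:=(S')^{j}\times S^{m-j},\qquad L_j:=(H')^{\boxtimes j}\boxtimes H^{\boxtimes(m-j)}.
\end{equation}
Each $Z_j$ is simply connected and each $L_j$ is ample. The next statement is the argument of \cite{CL}, with the polarisation carried along.

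\begin{propn}\label{base}
There are orientation preserving diffeomorphisms $\Phi_j:Z_0\to Z_j$ such that $\Phi_j^{\star}L_j\simeq L_0$ as smooth complex line bundles.
\end{propn}

\begin{proof}
By Lemma \ref{lattice} there is an isometry $H^2(S,\bbZ)\to H^2(S',\bbZ)$ taking $H$ to $H'$. Every isometry between the intersection lattices of two closed, oriented, simply connected smooth $4$-manifolds is induced by a smooth $h$-cobordism; see \cite{Wall} and also \cite{Kreck2}. We obtain an $h$-cobordism $W$ from $S$ to $S'$ and a class in $H^2(W,\bbZ)$ restricting to $H$ and $H'$ at the two ends.

For $j<m$ the product $(S')^j\times W\times S^{m-j-1}$ is a simply connected $h$-cobordism from $Z_j$ to $Z_{j+1}$ of dimension $4m+1\geq 9$. It carries a class of degree two restricting to $c_1(L_j)$ and $c_1(L_{j+1})$. By the $h$-cobordism theorem \cite{Smale} it is a cylinder. This gives an orientation preserving diffeomorphism $Z_j\to Z_{j+1}$ which matches the two classes. The claim follows by composition, since smooth complex line bundles are classified by $c_1$.
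\end{proof}

\subsection{The bicanonical system}
Reider's theorem \cite{Reider} shows that $|2K|$ is free on a minimal surface of general type when $K^2\geq 5$. We need the borderline case $K^2=4$. The use of projectively flat bundles to treat it goes back to Catanese and Tovena \cite{CT} and Kotschick \cite{Kot}; we include the argument for completeness.

\begin{propn}\label{free}
The linear system $|2K_{S'}|$ has no base points.
\end{propn}

\begin{proof}
Write $K=K_{S'}$ and assume that $x$ is a base point of $|2K|$. This is the Cayley--Bacharach condition for $x$ with respect to $K+K$. By \cite{GH} there is a locally free extension
\begin{equation}\label{serre}
0\to\cO\to E\to\cO(K)\otimes\cI_x\to 0 .
\end{equation}
We have $c_1(E)=K$ and $c_2(E)=1$, so that $c_1(E)^2=4c_2(E)$.

Suppose first that $E$ is slope stable with respect to the ample class $K$. By \cite{Don} it carries a Hermitian--Einstein connection. Equality holds in the Bogomolov--L\"ubke inequality, so this connection is projectively flat \cite[Chapter IV]{Kob}. As $S'$ is simply connected, the flat bundle $\mathrm{End}\,E$ is holomorphically trivial. Then $h^0(\mathrm{End}\,E)=4$, whereas stable bundles are simple.

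Hence $E$ is not stable, and there is an exact sequence
\begin{equation}\label{destab}
0\to\cO(A)\to E\to\cO(K-A)\otimes\cI_\Gamma\to 0,\qquad A\cdot K\geq 2,
\end{equation}
where $\Gamma$ is a finite subscheme. Since $A\cdot K>0$ there is no non-zero map $\cO(A)\to\cO$. By \eqref{serre} the induced map $\cO(A)\to\cO(K)\otimes\cI_x$ is thus non-zero. Its zero divisor $C\in|K-A|$ passes through $x$, and therefore
$$1\leq K\cdot C=4-A\cdot K\leq 2.$$
Computing $c_2(E)$ from \eqref{destab} gives $1=(K-C)\cdot C+\mathrm{length}\,\Gamma$. By adjunction $K\cdot C-C^2$ is even, so it is at most $0$. The Hodge index theorem now yields
$$(K\cdot C)^2\geq K^2\,C^2\geq 4\,K\cdot C.$$
This is incompatible with $1\leq K\cdot C\leq 2$.
\end{proof}

\begin{cor}\label{bertini}
Each $L_j^2$ has a holomorphic section $s_j$ transverse to the zero section.
\end{cor}

\begin{proof}
The bundles $2H$ and $2H'$ are globally generated, hence so is $L_j^2$. Apply Bertini's theorem.
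\end{proof}

\section{The geometry of double covers}\label{covers}

\subsection{The smooth construction}\label{smooth}
Let $Z$ be a closed oriented manifold and let $\pi:L\to Z$ be a smooth complex line bundle.

\begin{defn}
The double cover associated with a smooth section $s$ of $L^2$, transverse to the zero section, is
$$X(s):=\{v\in L: v^2=s(\pi(v))\},$$
together with the projection $p:=\pi|_{X(s)}:X(s)\to Z$.
\end{defn}

Thus $X(s)$ is the zero set of the section $v\mapsto v^2-s(\pi(v))$ of $\pi^{\star}L^2$ over the total space of $L$. This section is transverse to zero. Indeed, where $v\neq 0$ its derivative along the fibre of $\pi$ is onto, and where $v=0$ we use the transversality of $s$. So $X(s)$ is a closed oriented manifold and
\begin{equation}\label{tangent}
TX(s)\oplus p^{\star}L^2\simeq p^{\star}(TZ\oplus L).
\end{equation}
In other words, the stable normal bundle of $X(s)$ is identified with $p^{\star}\xi$, where $\xi$ is the stable real vector bundle
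$$\xi:=L^2-L-TZ.$$
We view the classifying map of $\xi$ as a fibration $Z\to BO$. Then $p$ and \eqref{tangent} define a normal $(Z,\xi)$-structure on $X(s)$.

\begin{lemma}\label{bordism}
The bordism class of this normal $(Z,\xi)$-structure does not depend on $s$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be two transverse sections. Choose a section of $L^2$ over $Z\times[0,1]$ which is transverse to zero and equals $s$, respectively $s'$, near the two ends. Its double cover is a compact manifold with boundary $X(s)\sqcup X(s')$. The identification \eqref{tangent} holds on it, with an additional trivial summand, and restricts to the given ones on the boundary.
\end{proof}

\subsection{Holomorphic covers}
Now assume that $Z$ is a simply connected smooth projective variety of dimension $n\geq 3$, that $L$ is ample and that $s$ is holomorphic. Then $X:=X(s)$ is a smooth projective variety and $p$ is finite, branched along the smooth divisor $B:=s^{-1}(0)$. We record the standard formulas
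\begin{equation}\label{adj}
K_X=p^{\star}(K_Z\otimes L),\qquad p_{\star}\cO_X=\cO_Z\oplus L^{-1}.
\end{equation}
Recall that a map is an $n$-equivalence if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. The following Lefschetz property of cyclic covers is known, see \cite{Cor}.

\begin{lemma}\label{lef}
The manifold $X$ is simply connected and $p:X\to Z$ is an $n$-equivalence.
\end{lemma}

\begin{proof}
The ramification divisor $R=\{v=0\}\subset X$ belongs to the ample bundle $p^{\star}L$, and $p$ maps it isomorphically onto $B$. The Lefschetz hyperplane theorem gives $\pi_1(X)\simeq\pi_1(R)\simeq\pi_1(B)\simeq\pi_1(Z)=1$.

Let $\iota:U\to Z$ be the inclusion of the affine variety $U=Z\setminus B$, and let $G$ be any abelian group. There is an exact sequence of sheaves
$$0\to G_Z\to p_{\star}G_X\to\iota_!\,\mathcal{G}\to 0,$$
where $\mathcal{G}$ is a local system on $U$ with stalk $G$. By the theorem of Andreotti and Frankel, $U$ has the homotopy type of a complex of real dimension at most $n$. Poincar\'e duality then shows that
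$$H^i(Z,\iota_!\,\mathcal{G})=H^i_c(U,\mathcal{G})\simeq H_{2n-i}(U,\mathcal{G})=0\quad\mbox{for } i<n.$$
Therefore $p^{\star}:H^i(Z,G)\to H^i(X,G)$ is bijective for $i<n$ and injective for $i=n$. Since $G$ is arbitrary, the relative integral homology of $p$ vanishes in degrees at most $n$. The relative Hurewicz theorem completes the proof.
\end{proof}

\begin{lemma}\label{euler}
With $\ell=c_1(L)$ we have
$$\chi(X)=\chi(Z)+\int_0^\infty e^{-t}\left(\int_Z c(Z)\,e^{-2t\ell}\right)\di t.$$
\end{lemma}

\begin{proof}
Clearly $\chi(X)=2\chi(Z)-\chi(B)$. By adjunction $\chi(B)=\int_Z c(Z)\,2\ell\,(1+2\ell)^{-1}$, so that
$$\chi(Z)-\chi(B)=\int_Z c(Z)\,(1+2\ell)^{-1}.$$
Since $\ell$ is nilpotent and $\int_0^\infty e^{-t}t^k\,\di t=k!$, we have $(1+2\ell)^{-1}=\int_0^\infty e^{-t}e^{-2t\ell}\,\di t$.
\end{proof}

\subsection{The manifolds $X_j$}\label{examples}
Let $n=2m$. With $Z_j$ and $L_j$ as in \eqref{Zj} and $s_j$ as in Corollary \ref{bertini} we define
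$$X_j:=X(s_j)\xrightarrow{\ p_j\ }Z_j.$$
By Lemma \ref{lef} these are simply connected smooth projective varieties of dimension $n$.

\begin{propn}\label{canon}
The following hold
\begin{itemize}
\item[(i)] $K_{X_j}$ is semiample of Iitaka dimension $2j$; it is trivial for $j=0$ and ample for $j=m$
\item[(ii)] $h^{i,0}(X_j)=0$ for $0<i<n$, and $h^{n,0}(X_j)=5^j$
\item[(iii)] the Euler characteristic of $X_j$ is
\begin{equation}\label{chi}
\chi(X_j)=8^m\left(1+\int_0^\infty e^{-t}(1+t+t^2)^j(1-t+t^2)^{m-j}\,\di t\right).
\end{equation}
\end{itemize}
\end{propn}

\begin{proof}
(i) We have $K_S+H=0$ and $K_{S'}+H'=2H'$. By \eqref{adj}, $K_{X_j}$ is thus the pull-back of the ample bundle $(2H')^{\boxtimes j}$ under the surjective morphism $X_j\to(S')^j$. For $j=0$ the target is a point, and for $j=m$ the morphism is finite.

(ii) Both surfaces have $p_g=q=0$, so $H^i(Z_j,\cO)=0$ for $i>0$. Kodaira's vanishing theorem gives $H^i(Z_j,L_j^{-1})=0$ for $i<n$. By Serre duality $h^n(Z_j,L_j^{-1})=h^0(S',2H')^j$, and $h^0(S',2H')=\chi(\cO_{S'})+(H')^2=5$ by Riemann--Roch and Kodaira vanishing. Now use the second formula in \eqref{adj} and Hodge symmetry.

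(iii) From \eqref{numS} and \eqref{numS'} we compute
\begin{equation*}
\begin{split}
\int_S c(S)\,e^{-2tH}&=c_2(S)-2t\,c_1(S)\cdot H+2t^2H^2=8(1-t+t^2),\\
\int_{S'} c(S')\,e^{-2tH'}&=8(1+t+t^2).
\end{split}
\end{equation*}
The inner integral in Lemma \ref{euler} is multiplicative over the factors of $Z_j$, and $\chi(Z_j)=8^m$.
\end{proof}

\begin{cor}\label{difference}
For $1\leq j\leq m$ the number $k_j$ in \eqref{kj} is a positive integer, and $\chi(X_j)=\chi(X_0)+2k_j$.
\end{cor}

\begin{proof}
The equality follows from \eqref{chi}. The integral of $e^{-t}$ times a polynomial with integer coefficients is an integer, and $8^m$ is even. Positivity holds because $1+t+t^2>1-t+t^2>0$ for $t>0$.
\end{proof}

\begin{exo}\label{four}
For $m=2$ the integrals in \eqref{chi} equal $17$, $27$ and $45$. Hence
$$\chi(X_0)=1152,\qquad\chi(X_1)=1792,\qquad\chi(X_2)=2944,$$
so that $k_1=320$ and $k_2=896$.
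\end{exo}

\section{Stable classification}\label{stable}

The result we need from modified surgery is the following.

\begin{thm}[{\cite[Theorem D]{Kreck}}]\label{kreck}
Let $n\geq 3$ and let $\mathcal{B}\to BO$ be a fibration. Let $M_0$ and $M_1$ be closed simply connected manifolds of dimension $2n$, with normal $\mathcal{B}$-structures such that the maps $M_i\to\mathcal{B}$ are $n$-equivalences. Assume that
\begin{itemize}
\item[(a)] the two normal $\mathcal{B}$-structures are bordant
\item[(b)] $\chi(M_0)=\chi(M_1)$
\item[(c)] $M_0$ has $\bbS^n\times\bbS^n$ as a connected summand.
\end{itemize}
Then $M_0$ and $M_1$ are diffeomorphic.
\end{thm}

\begin{rem}
In \cite{Kreck} the fibration is taken to be the normal $(n-1)$-type of the manifolds. The version above reduces to that one by composing with the corresponding stage of the Moore--Postnikov factorisation of $\mathcal{B}\to BO$. This preserves both (a) and the property of being an $n$-equivalence.
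\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Proposition \ref{canon}. In (ii) we may assume that $j\geq 1$. Write $Z=Z_0$, $L=L_0$ and let $\xi=L^2-L-TZ$ be as in Subsection \ref{smooth}.

Use Proposition \ref{base} to identify $(Z_j,L_j)$ with $(Z,L)$ in the smooth category. Then $s_0$ and $s_j$ become two smooth transverse sections of the same bundle $L^2\to Z$, with associated double covers $X_0$ and $X_j$. By Lemma \ref{bordism} these manifolds carry bordant normal $(Z,\xi)$-structures. The underlying maps $p_0$ and $\Phi_j^{-1}\circ p_j$ are $n$-equivalences, by Lemma \ref{lef} applied to $Z_0$ and $Z_j$ with their own complex structures.

Now let $M_0:=X_0\,\#\,k_j(\bbS^n\times\bbS^n)$. The boundary connected sum of $X_0\times[0,1]$ with $k_j$ copies of $\bbS^n\times D^{n+1}$, formed at the end $X_0\times\{1\}$, is a bordism from $X_0$ to $M_0$. Since $\bbS^n\times D^{n+1}$ is parallelisable, the normal $(Z,\xi)$-structure of $X_0$ extends over it, the new pieces being mapped to a point. The resulting map $M_0\to Z$ is homotopic to the collapse $M_0\to X_0$ followed by $p_0$. The collapse is a map of simply connected spaces which is bijective on $H_i$ for $i<n$ and surjective on $H_n$. Hence $M_0\to Z$ is an $n$-equivalence.

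So $M_0$ and $M_1:=X_j$ satisfy (a) in Theorem \ref{kreck}. As $n$ is even we have $\chi(M_0)=\chi(X_0)+2k_j$. Therefore (b) and (c) follow from Corollary \ref{difference}, and $M_0$ is diffeomorphic to $X_j$.
\end{proof}

\section{Applications and limitations}

\subsection{Einstein metrics and their holonomy}\label{hol}

\begin{proof}[Proof of Theorem \ref{einstein}]
Take $M=X_0$ and $k=k_m$. By \cite{Yau} and \cite{Aubin}, $X_0$ carries a Ricci-flat K\"ahler metric and $X_m\simeq M\,\#\,k(\bbS^n\times\bbS^n)$ carries a K\"ahler--Einstein metric of negative scalar curvature.

Let $X$ be either manifold. If its metric were reducible, de Rham's theorem would split $X$ as a product $Y_1\times Y_2$ of compact K\"ahler manifolds of positive dimension. Since $h^{n,0}(X)\neq 0$, the factor $Y_1$ would have a non-zero holomorphic form of top degree. Its pull-back to $X$ contradicts (ii) in Proposition \ref{canon}. So both metrics are irreducible.

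Neither metric is symmetric, since a compact simply connected symmetric space has positive Ricci curvature. By Berger's classification \cite[Chapter 10]{Besse} the holonomy group is $\mathrm{U}(n)$, $\mathrm{SU}(n)$ or $\mathrm{Sp}(m)$. The last two occur precisely in the Ricci-flat case, and $\mathrm{Sp}(m)$ is excluded by $h^{2,0}(X_0)=0$.
\end{proof}

\subsection{The remaining obstruction}\label{remains}
In complex dimension four the number of summands is itself a Chern number. For a compact complex fourfold $Y$ put
$$\delta(Y):=(c_1^4-4c_1^2c_2+8c_1c_3)[Y].$$
The relations $p_1=c_1^2-2c_2$ and $p_2=c_2^2-2c_1c_3+2c_4$ yield the classical identity
\begin{equation}\label{eight}
8\chi(Y)=(4p_2-p_1^2)[Y]+\delta(Y).
\end{equation}

\begin{propn}\label{obstruction}
Let $m=2$.
\begin{itemize}
\item[(i)] If a compact complex fourfold $Y$ has the same Pontryagin numbers as $X_0$, then $\delta(Y)=8(\chi(Y)-\chi(X_0))$. In particular $\delta(X_2)=14336$.
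\item[(ii)] The manifold $X_2$ is not homeomorphic to a Calabi--Yau manifold.
\end{itemize}
\end{propn}

\begin{proof}
(i) We have $\delta(X_0)=0$, so the first claim follows from \eqref{eight}. By Lemma \ref{bordism} and Proposition \ref{base} the manifolds $X_0$ and $X_2$ are oriented bordant, hence have the same Pontryagin numbers. Now use Example \ref{four}.

(ii) By the above, $(4p_2-p_1^2)[X_2]=8\cdot 1152$. Rational Pontryagin classes are topological invariants by Novikov's theorem. For a Calabi--Yau fourfold homeomorphic to $X_2$, with either orientation, \eqref{eight} would thus read $8\cdot 2944=\pm\,8\cdot 1152$.
\end{proof}

Thus a canonically polarised fourfold which is orientedly homeomorphic to a Calabi--Yau fourfold must have $\delta=0$. We do not know whether the stable class of $X_0$ contains a canonically polarised fourfold with this property.

\end{document}
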